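# Anomalies in gauged coset models and family unification from bordism classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the global anomalies of four-dimensional sigma models on all Kähler cosets $K/L$ of compact simple Lie groups, with any connected gauge group $S$ acting through $K$. The relevant bordism group was recently shown to vanish for two cosets of $E_7$, with $S$ trivial or equal to $L$. We prove that it always equals the bordism group of the pure gauge theory, except for one family of symplectic cosets, where it is an explicit subgroup. For disconnected $S$ and non-symplectic $K$, we compute the additional mixed anomalies and give a model in which one of them occurs. Finally, we find matter contents with three net generations for which the $E_7$ family unification models have no perturbative or global anomaly. No Green–Schwarz field is needed, and any closed subgroup of $E_7$ can be gauged.

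## 1 Introduction and summary

A sigma model with chiral fermions is consistent only if the phase of the fermion path integral can be defined for every field configuration. The obstruction has a perturbative part, given by the anomaly polynomial, and a global part. In four dimensions the global part is governed by the fifth spin bordism group of the space that classifies the bosonic fields [1–3].

This requirement is restrictive for family unification models, in which quarks and leptons are the superpartners of the coordinates of a Kähler coset [4–6]. The standard examples are $E_7/G$ and $E_7/H$, with
$$
G=\frac{SU(5)\times SU(3)\times U(1)}{\mathbb Z_5\times\mathbb Z_3},\qquad H=\frac{SU(5)\times U(1)^3}{\mathbb Z_5\times\mathbb Z_3}.
$$
Sugeno and Wada [7] showed that these two models have no global anomaly, either ungauged or with the isotropy group gauged. Their computation uses the cohomology ring of each space. They left open the case of other cosets, in particular those of $E_6$ and $E_8$. They also found that the extra multiplets proposed in [6] cannot cancel the perturbative anomaly of $E_7/G$ on general spin manifolds, and they did not obtain a complete chiral replacement.

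In this paper we obtain the following results.

1. For every Kähler coset of a simple group and every connected gauge group acting through it, all global anomalies come from the pure gauge theory (Theorem 1). The four vanishing results of [7] are particular cases. We also compute the group for non-Kähler cosets of maximal rank (Theorem 3).
2. For disconnected gauge groups there are mixed global anomalies. We compute them for all Kähler cosets of non-symplectic groups (Theorem 4).
3. Adding one $\bar{\mathbf 5}$ and some $SU(5)$ singlets makes both $E_7$ models anomaly free, for every gauging at once (Theorem 6).

The proofs do not use the cohomology ring of the coset. We view the space of gauged fields as a bundle with fibre $K$, as in the theory of biquotients [8], and compute its relative bordism groups.

For pure gauge theories, many bordism groups were computed in [9–11]. We need a formula valid for all connected groups (Proposition 2), and its proof uses the observation of [11, 12] that the Witten anomaly becomes perturbative in $U(2)$. Global anomalies of non-simply connected groups also appear in the recent work [13], and we claim no priority for this auxiliary formula. Low-degree bordism of $U(N)/U(1)^N$ was studied in [14], and the related torsion in the $KO$-theory of flag manifolds in [15]. Anomaly cancellation by multiplets with quantized $U(1)$ charges was developed for other cosets in [16].

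Section 2 states the classification. Section 3 describes the $E_7$ models, and Section 4 analyzes their anomalies. Section 5 lists what remains open. The appendices contain the topological proofs.

## 2 Anomalies in sigma model

### 2.1 Review of sigma model anomalies

We write $\Omega_n$ for $\Omega_n^{\rm Spin}$ and use integer coefficients unless others are shown. If a group $S$ acting on the target $X$ is gauged, the bosonic fields are classified by the Borel construction $X_S=ES\times_SX$ [7].

A Weyl fermion valued in a bundle $V$ over a space $Y$ has an anomaly $\mathcal A(V)\in(I_{\mathbb Z}\Omega)^6(Y)$. This class is additive in $V$ and natural under pullback. There is an exact sequence [2, 3]
$$
0\to{\rm Ext}(\Omega_5(Y),\mathbb Z)\to(I_{\mathbb Z}\Omega)^6(Y)\to{\rm Hom}(\Omega_6(Y),\mathbb Z)\to0. \tag{2.1}
$$
The image of $\mathcal A(V)$ on the right is ${\rm ch}_3(V)-\frac1{24}p_1\,{\rm ch}_1(V)$. Since $\Omega_6(Y)\otimes\mathbb Q\cong H_6(Y;\mathbb Q)\oplus H_2(Y;\mathbb Q)$, this perturbative anomaly vanishes exactly when ${\rm ch}_3(V)$ and ${\rm ch}_1(V)$ vanish rationally. Gauginos lie in a real representation and do not contribute.

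### 2.2 Classification of anomalies in gauged coset models

We use the following notation throughout.

- $K$ is a compact, simply connected, simple Lie group with maximal torus $T$. We call it *symplectic* if $K=Sp(n)$ with $n\ge1$, which includes $SU(2)$ and $Spin(5)$.
- $L\supset T$ is a closed connected subgroup, and $X=K/L$. We call $X$ a *Kähler coset* if $L$ is the centralizer of a torus.
- A Kähler coset is *special* if it is $Sp(n)/(U(n_1)\times\dots\times U(n_k))$ with $\sum n_i=n$.
- $S$ is a compact Lie group acting on $X$ through a homomorphism $\rho:S\to K$. It need not act faithfully or fix a point.

**Theorem 1.** *Let $X$ be a Kähler coset and let $S$ be connected. If $X$ is not special, the projection $X_S\to BS$ induces an isomorphism*
$$
\Omega_5(X_S)\cong\Omega_5(BS). \tag{2.2}
$$
*If $X$ is special, it identifies $\Omega_5(X_S)$ with the kernel of $\rho_*:\Omega_5(BS)\to\Omega_5(BSp(n))=\mathbb Z_2$.*

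*In particular, $\Omega_5(X)=0$ for every Kähler coset. If $K$ is not symplectic, then also $\Omega_5(X_L)=\Omega_5(BL)=0$.*

To evaluate (2.2), let $\Gamma$ be a compact connected group. Let $w(\Gamma)$ be the number of its simple normal subgroups that are symplectic and are direct factors. Let $\tau(\Gamma)=\bigoplus_i\mathbb Z_{n_i}$ be the torsion subgroup of $\pi_1(\Gamma)$.

**Proposition 2.** *We have*
$$
\Omega_5(B\Gamma)\cong\mathbb Z_2^{\,w(\Gamma)}\oplus\Lambda^2\tau(\Gamma),\qquad \Lambda^2\tau(\Gamma)\cong\bigoplus_{i<j}\mathbb Z_{\gcd(n_i,n_j)}. \tag{2.3}
$$

The first summand detects Witten's anomaly [17]. Fermions can also detect the second. For the trifundamental of $SU(2)^3/\mathbb Z_2^2$, see Appendix H.2 of [13].

Theorem 1 follows from a statement that does not need a Kähler structure.

**Theorem 3.** *Let $S$ be connected and let $L\supset T$ be any closed connected subgroup. There is an exact sequence*
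$$
0\to\Omega_5(X_S)\to\Omega_5(BS\times BL)\to\Omega_5(BK), \tag{2.4}
$$
*where the last map is the difference of the maps induced by $S\to K$ and $L\to K$. If $K$ is not symplectic, then*
$$
\Omega_5(X_S)\cong\mathbb Z_2^{\,w(S)}\oplus\Lambda^2\big(\tau(S)\oplus\tau(L)\big). \tag{2.5}
$$

For example, $X=E_7/(SU(8)/\mathbb Z_2)$ and $S=SO(3)$ give $\mathbb Z_2$, although $\Omega_5(X)=\Omega_5(BS)=0$. Thus Theorem 1 fails without the Kähler hypothesis.

For disconnected groups the answer involves connective complex $K$-homology $ku$.

**Theorem 4.** *Let $X$ be a Kähler coset of a non-symplectic group. Suppose that $L$ has $s$ simple factors and a center of dimension $r$. For any compact $S$,*
$$
\Omega_5(X_S)\cong\Omega_5(BS)\oplus\widetilde{ku}_3(BS)^{\oplus r}\oplus H_1(BS)^{\oplus\left(\binom r2+s-1\right)}. \tag{2.6}
$$

Two supplements treat actions that do not lift to $K$, and product targets.

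**Proposition 5.**

*(a) Let a compact connected group $S$ act in any way on a non-special Kähler coset $X$. Then $\Omega_5(X_S)\to\Omega_5(BS)$ is injective. It is bijective if $\tau(S)$ is cyclic.*

*(b) A product of Kähler cosets, of which $m$ are special, has $\Omega_5\cong\mathbb Z_2^{\,m(m-1)/2}$.*

## 3 Family unification model

### 3.1 Conventions

We follow the conventions of [7], in which $G$ is obtained by deleting the node $\alpha_4$ and the roots $\alpha_5,\alpha_6$ belong to $SU(3)$. A representation $(R,R')_n$ of $SU(5)\times SU(3)\times U(1)$ descends to $G$ exactly when
$$
n\equiv q_5(R)\pmod 5,\qquad n\equiv q_3(R')\pmod 3, \tag{3.1}
$$
where $q_N$ is the $N$-ality. The generator $b_1$ of $H^2(BG)$ is the fundamental weight $\omega_4$, which has charge 15.

Put $x=b_1/15$. Let $P_k$ and $Q_k$ be the $k$-th power sums of the Chern roots of $SU(5)$ and $SU(3)$. Then $H^6(BG;\mathbb Q)$ has the basis $P_3,Q_3,xP_2,xQ_2,x^3$.

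For any $K$, let $\lambda$ be the generator of $H^4(BK)\cong\mathbb Z$ whose restriction to $BT$ is the quadratic form $q(u)=\frac12(u,u)$ on the coroot lattice. It is normalized by $q(\theta^\vee)=1$ for a long root $\theta$. The $U(1)$ generator of $G$ has squared length 30, so on $BG$
$$
\lambda=\tfrac12\left(P_2+Q_2+30x^2\right). \tag{3.2}
$$

### 3.2 Matter content

The superpartners of the coordinates of $E_7/G$ transform as
$$
\mathcal T=(\mathbf{10},\bar{\mathbf 3})_2\oplus(\bar{\mathbf 5},\mathbf 3)_4\oplus(\mathbf 5,\mathbf 1)_6 .
$$
With the complex structure used in [7], those of $E_7/H$ transform as $\mathcal T|_H\oplus\mathfrak n$, where $\mathfrak n$ is the sum of the three positive root spaces of $SU(3)$.

Additional chiral multiplets are specified by a representation of the isotropy group. We will use
$$
W_1=(\bar{\mathbf 5},\mathbf 1)_{-36}\oplus4(\mathbf 1,\mathbf 3)_{-5}\oplus(\mathbf 1,\mathbf 3)_{-20}\oplus4(\mathbf 1,\mathbf 1)_{15}\oplus(\mathbf 1,\mathbf 1)_{30}\oplus(\mathbf 1,\mathbf 1)_{60},
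$$
$$
W_2=(\bar{\mathbf 5},\mathbf 1)_{-6}\oplus4(\mathbf 1,\mathbf 3)_{-5}\oplus(\mathbf 1,\mathbf 3)_{10}\oplus\bigoplus_{n\in\{-45,-60,-75,90\}}(\mathbf 1,\mathbf 1)_{n}.
$$
Every summand satisfies (3.1). In both cases the total $SU(5)$ content is three generations $\mathbf{10}\oplus\bar{\mathbf 5}$, one pair $\mathbf 5\oplus\bar{\mathbf 5}$, and singlets.

## 4 Anomalies in family unification models

### 4.1 Anomalies in $E_7/G$ model

#### 4.1.1 Sigma model anomalies

By the splitting principle, a representation $V$ of $G$ has
$$
{\rm ch}_1=g\,x,\qquad 6\,{\rm ch}_3=k_5P_3+k_3Q_3+3x\,(l_5P_2+l_3Q_2)+l_1x^3. \tag{4.1}
$$
For $V=(R,R')_n$ the coefficients are
$$
(k_5,k_3,l_5,l_3,l_1,g)=(Ad',\;A'd,\;nId',\;nI'd,\;n^3dd',\;ndd').
$$
Here $d,I,A$ are the dimension, quadratic index and cubic index of $R$, and primes refer to $R'$. Both indices equal 1 for a fundamental representation, and $(I,A)=(3,1)$ for $\mathbf{10}$. We obtain the following table.

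| representation | $k_5$ | $k_3$ | $l_5$ | $l_3$ | $l_1$ | $g$ |
|---|---|---|---|---|---|---|
| $(\mathbf{10},\bar{\mathbf 3})_2$ | 3 | −10 | 18 | 20 | 240 | 60 |
| $(\bar{\mathbf 5},\mathbf 3)_4$ | −3 | 5 | 12 | 20 | 960 | 60 |
| $(\mathbf 5,\mathbf 1)_6$ | 1 | 0 | 6 | 0 | 1080 | 30 |
| $(\bar{\mathbf 5},\mathbf 1)_{-36}$ | −1 | 0 | −36 | 0 | −233280 | −180 |
| triplets of $W_1$ | 0 | 5 | 0 | −40 | −25500 | −120 |
| singlets of $W_1$ | 0 | 0 | 0 | 0 | 256500 | 150 |
| $(\bar{\mathbf 5},\mathbf 1)_{-6}$ | −1 | 0 | −6 | 0 | −1080 | −30 |
| triplets of $W_2$ | 0 | 5 | 0 | −10 | 1500 | −30 |
| singlets of $W_2$ | 0 | 0 | 0 | 0 | 0 | −90 |
| total for $\mathcal T\oplus W_1$ | 0 | 0 | 0 | 0 | 0 | 0 |
| total for $\mathcal T\oplus W_2$ | 0 | 0 | 30 | 30 | 2700 | 0 |

Below degree 12, Borel's theorem [18] gives $H^*(E_7/G;\mathbb Q)=H^*(BG;\mathbb Q)/(\lambda)$. We also have $\Omega_5(E_7/G)=0$. Hence the ungauged model with total fermion content $V$ is anomaly free if and only if
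$$
k_5=k_3=g=0,\qquad l_5=l_3=l_1/90. \tag{4.2}
$$
In that case ${\rm ch}_3(V)=l_5\,x\lambda$ on $BG$.

Both $\mathcal T\oplus W_1$ and $\mathcal T\oplus W_2$ satisfy (4.2). The negative result of [7] assumed that the five triplets have a common charge. Note that we also impose $g=0$, which cancels the mixed gravitational anomaly.

#### 4.1.2 Anomalies in the gauged model

**Theorem 6.**

*(a) The $E_7/G$ model with fermion content $\mathcal T\oplus W_1$ has no perturbative or global anomaly, for every compact group $S$ and every $\rho:S\to E_7$.*

*(b) Let $S$ be connected and $\rho$ nontrivial. A model whose fermions form a representation $V$ of $G$ is anomaly free if and only if all six coefficients in (4.1) vanish.*

*Proof.* The fermion bundle on $X_S$ is pulled back along $X_S\to X_{E_7}\simeq BG$. If the six coefficients vanish, then $\mathcal A(V)=0$ already on $BG$, by (2.1) and $\Omega_5(BG)=0$. This proves (a) and the sufficiency in (b).

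Conversely, suppose that the gauged model is anomaly free. Restriction to the fibre $X$ gives (4.2). The $E_7$-bundles on $X_S$ induced from $G$ and from $S$ are isomorphic, so
$$
{\rm ch}_3(V)=l_5\,x\,\rho^*\lambda\quad\text{on }X_S.
$$
The class $\rho^*\lambda$ is rationally nonzero, because $\rho$ is nontrivial on some circle and $q$ is positive definite. By the Leray–Hirsch theorem, $H^*(X_S;\mathbb Q)$ is free over $H^*(BS;\mathbb Q)$ with a basis containing $x$. Hence $l_5=0$, and (4.2) gives the claim. ∎

Among extensions by one $(\bar{\mathbf 5},\mathbf 1)_m$, five triplets $(\mathbf 1,\mathbf 3)_{n_i}$ and singlets $(\mathbf 1,\mathbf 1)$, the smallest possible number of singlets is one. Without singlets, (4.2) requires $m=4+\sum n_i$ and $170+8\sum n_i=0$, which is impossible. With one singlet of charge 150, take
$$
m=-36,\qquad (n_i)=(-110,-50,10,40,70).
$$
Then $\sum n_i=-40$ and $\sum n_i^3=-1048000$, and all six coefficients vanish.

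#### 4.1.3 Discrete gauge groups

For $E_7/G$ we have $(r,s)=(1,2)$. The Atiyah–Hirzebruch spectral sequence for $\widetilde{ku}_*(B\mathbb Z_n)$ lies in odd total degrees, so $\widetilde{ku}_3(B\mathbb Z_n)$ has order $n^2$. By Theorem 4, gauging $\mathbb Z_n$ gives a group of mixed global anomalies of order $n^3$.

The model $\mathcal T\oplus W_2$ has such an anomaly. Its anomaly polynomial on $BG$ is $30x\lambda=2b_1\lambda$. Since $\Omega_5(BG)=0$, its anomaly is the image of the integral class $2b_1\lambda$ under the natural map $H^6(BG)\to(I_{\mathbb Z}\Omega)^6(BG)$.

Let $S=\mathbb Z_3$ be generated by $\exp(2\pi i\alpha_6^\vee/3)\in SU(3)$, which is conjugate to the cyclic permutation of the families. This element commutes with $SU(2)_{\alpha_4}$, so it fixes the sphere $SU(2)_{\alpha_4}/U(1)\subset X$ pointwise. We obtain a map $j:S^2\times B\mathbb Z_3\to X_S$.

Let $h$ and $t$ be the standard degree-two generators of the two factors. From $\omega_4(\alpha_4^\vee)=1$, $\omega_4(\alpha_6^\vee)=0$ and $q(\alpha_6^\vee)=1$ we get
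$$
j^*b_1=\pm h,\qquad j^*\lambda=t^2.
$$
The anomaly therefore pulls back to the torsion class $\pm2ht^2$. The class $t^2$ generates $H^4(B\mathbb Z_3)$ and the lens space $S^3/\mathbb Z_3$ generates $H_3(B\mathbb Z_3)$. So the anomaly takes a primitive cube root of unity as its value on the spin manifold $S^2\times S^3/\mathbb Z_3$.

Thus this gauged model is inconsistent. Yet its sigma model anomaly vanishes, and so does its $\mathbb Z_3$ anomaly when the scalar field is held at the origin.

### 4.2 Anomalies in $E_7/H$ model

Add the multiplets $W_1|_H\oplus\bar{\mathfrak n}$, which consist of one $\bar{\mathbf 5}$ and 24 singlets of $SU(5)$. The total content is
$$
(\mathcal T\oplus W_1)|_H\oplus\mathfrak n\oplus\bar{\mathfrak n}.
$$
It has ${\rm ch}_1={\rm ch}_3=0$ on $BH$, and $\Omega_5(BH)=0$. The proof of Theorem 6(a) shows that this model is also anomaly free for every $\rho:S\to E_7$.

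### 4.3 Other models

For every Kähler coset of $E_6$, $E_7$ or $E_8$, and for every $\rho$, Theorem 1 and Proposition 2 give the following groups.

| gauge group $S$ | $\Omega_5(X_S)$ |
|---|---|
| trivial, $L$, or $K$ | $0$ |
| $SU(5)$, $Spin(10)$, $S(U(3)\times U(2))$, $SU(5)\times SO(3)$ | $0$ |
| $SU(3)\times SU(2)\times U(1)$, $SU(5)\times SU(2)$ | $\mathbb Z_2$ |
| $SU(4)\times SU(2)\times SU(2)$ | $\mathbb Z_2^2$ |

The first row holds even if the Lie algebra of $L$ contains $\mathfrak{su}_2$ factors. For connected gauge groups, the $E_6$ and $E_8$ models therefore have no new type of global anomaly.

## 5 Discussion

For Kähler cosets of simple groups with connected gauge group, consistency reduces to the anomaly polynomial and the global anomalies of ordinary gauge theory. Section 4.1.3 shows that a discrete family symmetry needs a further check.

We have not treated disconnected gauge groups for symplectic $K$, twisted spin structures, or the coupling to supergravity. Theorem 6 concerns anomaly cancellation only. Whether these spectra admit realistic masses and mixings, or arise in F-theory, remains open.

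## A Topological preliminaries

We use $\Omega_b({\rm pt})=\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z,0$ for $b=0,\dots,5$. In the Atiyah–Hirzebruch spectral sequence (AHSS), the differential $d_2:E_{a,1}\to E_{a-2,2}$ is dual to ${\rm Sq}^2$. The differential $d_2:E_{a,0}\to E_{a-2,1}$ is reduction mod 2 followed by the dual of ${\rm Sq}^2$ [19].

### A.1 Spaces with even homology

Let $Y$ be simply connected, with finitely generated free homology in even degrees and none in odd degrees. Let $\mathcal H^k(Y)=\ker{\rm Sq}^2/{\rm im}\,{\rm Sq}^2$, taken in $H^k(Y;\mathbb Z_2)$. In the reduced AHSS, the only terms of total degree 3 and 5 are $E_{2,1}$ and $E_{4,1}$, and only $d_2$ can affect them. Therefore
$$
\Omega_3(Y)\cong\mathcal H^2(Y)^*,\qquad\Omega_5(Y)\cong\mathcal H^4(Y)^*. \tag{A.1}
$$

On $BU(2)$ we have ${\rm Sq}^2c_1=c_1^2$ and ${\rm Sq}^2c_2=c_1c_2$. The group $H^4(SU(3)/T^2;\mathbb Z_2)$ is spanned by squares, because its degree-two generators satisfy $y_1^2+y_1y_2+y_2^2=0$. Hence
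$$
\Omega_3(BU(1))=\Omega_5(BU(1))=\Omega_5(BU(2))=\Omega_5(S^2)=\Omega_5(SU(3)/T^2)=0. \tag{A.2}
$$

Let $\eta$ generate $\Omega_1({\rm pt})$. By (A.2), $\eta\cdot[S^2\to Y]=0$ whenever the map factors through $BU(1)$.

### A.2 Simply connected groups

The group $K$ is 2-connected and has $\pi_3(K)=\mathbb Z$. Its next homotopy groups are [20]
$$
(\pi_4K,\pi_5K)=\begin{cases}(\mathbb Z_2,\mathbb Z_2)&K=Sp(n),\\(0,\mathbb Z)&K=SU(n),\ n\ge3,\\(0,0)&\text{otherwise.}\end{cases}
$$
In the first two cases they are generated by the images of those of the standard subgroups $Sp(1)$ and $SU(3)$.

The cofibre of the unit map from the sphere spectrum to $MSpin$ is 3-connected. So $\pi_k^s(Y)\cong\widetilde\Omega_k(Y)$ for $k\le c+3$ when $Y$ is $c$-connected. With the Freudenthal theorem, this gives two facts.

- For a compact simply connected group $\Gamma'$, we have $\widetilde\Omega_k(B\Gamma')\cong\pi_k(B\Gamma')$ for $k\le5$.
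- We have $\widetilde\Omega_k(K)\cong\pi_k(K)$ for $k\le4$, and $\pi_5(K)\to\widetilde\Omega_5(K)$ is onto.

**Lemma A.** *The map $\widetilde\Omega_5(K)\to\Omega_5(K/T)$ is zero.*

*Proof.* Any nonzero class comes from $Sp(1)$ or $SU(3)$. Its image then factors through $\Omega_5(S^2)$ or $\Omega_5(SU(3)/T^2)$. Both vanish by (A.2). ∎

### A.3 Relative bordism of a fibration

For a fibration $F\to Y\xrightarrow{p}B$, let $\Omega_n(p)$ be the bordism group of the mapping cylinder of $p$ relative to $Y$. It fits into the exact sequence
$$
\cdots\to\Omega_n(Y)\to\Omega_n(B)\to\Omega_n(p)\xrightarrow{\partial}\Omega_{n-1}(Y)\to\cdots. \tag{A.3}
$$
This pair fibres over $B$ with fibre $({\rm Cone}\,F,F)$. The relative AHSS is therefore
$$
E^2_{a,b}=H_a\big(B;\widetilde\Omega_{b-1}(F)\big)\Longrightarrow\Omega_{a+b}(p). \tag{A.4}
$$
On the image of $E^2_{0,n}$, the map $\partial$ is induced by the inclusion of the fibre.

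## B Topological data of $B\Gamma$

This appendix proves Proposition 2. Put $\pi=\pi_1(\Gamma)$.

### B.1 Bordism group of $K(\pi,2)$

We first show that $\Omega_5(K(C,2))=0$ when $C$ is $\mathbb Z$ or cyclic of prime power order. For $C=\mathbb Z$ this is (A.2). For $C=\mathbb Z_n$ we use $H_3=0$ and $H_5=\mathbb Z_{\gcd(n,2)}$ [21]. If $n$ is odd, the AHSS is zero in total degree 5.

If $n$ is a power of 2, the mod 2 cohomology is polynomial on classes $\iota,\beta\iota,{\rm Sq}^2\beta\iota,\dots$ of degrees $2,3,5,\dots$, where $\beta$ is the appropriate Bockstein [21]. Total degree 5 contains three copies of $\mathbb Z_2$, and none survives.

- $E_{4,1}$ maps injectively under $d_2$, since ${\rm Sq}^2\iota=\iota^2\ne0$.
- $E_{3,2}$ is hit by $d_2$, since ${\rm Sq}^2\beta\iota\ne0$.
- $E_{5,0}$ maps injectively. Otherwise ${\rm Sq}^2\beta\iota$ would vanish on integral cycles, and so would be the reduction of an integral class. This contradicts ${\rm Sq}^1{\rm Sq}^2\beta\iota=(\beta\iota)^2\ne0$.

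Now write $\pi=\bigoplus_iC_i$ with each $C_i$ of this form, and put $Y_i=K(C_i,2)$. Stably, $\prod Y_i$ is a wedge of smash products. Those with at least three factors are 5-connected.

For $Y_i\wedge Y_j$, the Künneth formula gives $E_{5,0}={\rm Tor}(C_i,C_j)$, and this term survives because the space is 3-connected. The only other contribution is generated by $\eta\,[S^2]\times[S^2]$, which vanishes by Section A.1. Thus
$$
\Omega_5(K(\pi,2))\cong\bigoplus_{i<j}{\rm Tor}(C_i,C_j)\cong\Lambda^2\tau(\Gamma). \tag{B.1}
$$

### B.2 Bordism group $\Omega_5(B\Gamma)$

Let $\Gamma'$ be the simply connected cover of the commutator subgroup of $\Gamma$. Apply (A.4) to
$$
B\Gamma'\to B\Gamma\xrightarrow{p}K(\pi,2).
$$
By Section A.2, $\Omega_5(p)=\pi_4(B\Gamma')$ is free and $\Omega_6(p)$ is a quotient of $\pi_5(B\Gamma')$. The group (B.1) is finite, so (A.3) gives an exact sequence
$$
\pi_5(B\Gamma')\to\Omega_5(B\Gamma)\to\Lambda^2\tau(\Gamma)\to0. \tag{B.2}
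$$

The first group has one $\mathbb Z_2$ for each symplectic factor of $\Gamma'$. We call the image of its generator a *Witten class*. It is $\eta$ times the unit instanton of $\varphi_\theta:SU(2)\to\Gamma$, where $\theta$ is the highest root of that factor. There are two cases.

*The root $\theta$ is not divisible by 2 in the character lattice of a maximal torus of $\Gamma$.* Some cocharacter $\gamma$ then has $\theta(\gamma)$ odd. Subtracting a multiple of $\theta^\vee$, we may assume $\theta(\gamma)=1$. Conjugation by $\gamma(z)$ then acts on $SU(2)$ as conjugation by ${\rm diag}(z,1)$. Hence
$$
g\cdot{\rm diag}(z,1)\mapsto\varphi_\theta(g)\gamma(z)
$$
extends $\varphi_\theta$ to a homomorphism $U(2)\to\Gamma$. The Witten class vanishes by (A.2).

*The root $\theta$ is divisible by 2.* The representation of $\Gamma$ with highest weight $\theta/2$ is the defining representation of this $Sp(n)$, and the complementary ideal of the Lie algebra acts trivially on it. It gives a retraction $\Gamma\to Sp(n)$, so this normal subgroup is a direct factor. Conversely, the highest root of a direct factor $Sp(n)$ is divisible by 2.

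The second case occurs $w(\Gamma)$ times. The retractions send the corresponding Witten classes to a basis of $\bigoplus\Omega_5(BSp(n))=\mathbb Z_2^{w(\Gamma)}$. So these classes span a direct summand, and (B.2) gives (2.3). ∎

## C Bordism group of $(K/L)_S$

### C.1 The two-sided fibration

Let $S\times L$ act on $K$ by $(s,l)\cdot k=\rho(s)kl^{-1}$. Since $L$ acts freely, the Borel construction of this action is homotopy equivalent to $X_S$. We get a fibration
$$
K\to X_S\xrightarrow{p}B:=BS\times BL. \tag{C.1}
$$
It is pulled back from the case $S=L=K$, which is the diagonal map $p_0:BK\to BK\times BK$. Translations of $K$ are homotopic to the identity, so the coefficients in (A.4) are untwisted even when $S$ is disconnected.

The lowest nonzero row of (A.4) is $E^2_{a,4}=H_a(B)$. Let $e:\Omega_n(p)\to H_{n-4}(B)$ be the edge homomorphism. It factors through ordinary relative homology. There it is the cap product with a generator $U$ of $H^4(p)\cong H^3(K)\cong\mathbb Z$, as for the Thom class of a sphere bundle.

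For $p_0$, the image of $U$ generates the kernel of $H^4(BK\times BK)\to H^4(BK)$. By naturality, and after a choice of sign, the image of $U$ in $H^4(B)$ is $\lambda_L-\lambda_S$, where the subscripts denote the two pullbacks of $\lambda$. The composite $\mu_n:\Omega_n(B)\to\Omega_n(p)\to H_{n-4}(B)$ is therefore
$$
\mu_n[M,f]=f_*\big(f^*(\lambda_L-\lambda_S)\cap[M]\big). \tag{C.2}
$$

### C.2 Test manifolds

Every root is conjugate to a simple root. The Cartan matrices show that a simple root pairs evenly with all coroots only if it is the long simple root of a symplectic group.

Suppose that $K$ is not symplectic. Then no root of $K$ is divisible by 2. This has two consequences. First, $w(L)=0$ by Section B.2. Second, for a long root $\theta$ there is a cocharacter $v$ of $T$ with $(\theta^\vee,v)=\theta(v)=1$. Let $N=S^2\times S^2$ carry the $T$-bundle with fluxes $\theta^\vee$ and $v$. Then
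$$
\lambda_L[N]=(\theta^\vee,v)=1. \tag{C.3}
$$

**Lemma B.** *If $S$ is connected or $K$ is not symplectic, then $\mu_6$ is onto.*

*Proof.* We have $H_2(B)=H_2(BS)\oplus H_2(BL)$. Homomorphisms $a:U(1)\to S$ and $u:U(1)\to T$ define a map $f_{a,u}:\mathbb{CP}^3\subset BU(1)\to B$, and $\mathbb{CP}^3$ is spin. Write $a^*\lambda_S=k_ac_1^2$. Then (C.2) gives
$$
\mu_6[f_{a,u}]=\big(q(u)-k_a\big)\,([a],[u]).
$$

Taking $a=0$ and $u=\theta^\vee$ with $\theta$ long gives $(0,[\theta^\vee])$. These coroots are the short roots of the dual root system, so they generate the coroot lattice $\pi_1(T)$. This lattice surjects onto $\pi_1(L)=H_2(BL)$. Hence the image contains $H_2(BL)$.

If $S$ is connected, every element of $H_2(BS)=\pi_1(S)$ has the form $[a]$. The claim then follows from
$$
\mu_6[f_{a,\theta^\vee}]-\mu_6[f_{a,0}]=\big([a],(1-k_a)[\theta^\vee]\big).
$$

If $K$ is not symplectic, represent a class of $H_2(BS)$ by a spin surface $\Sigma\to BS$. Then $\mu_6[\Sigma\times N]=([\Sigma],0)$ by (C.3). ∎

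**Lemma C.** *Under the same hypothesis, $\Omega_5(X_S)\to\Omega_5(B)$ is injective.*

*Proof.* By (A.3), we must show that $\partial z=0$ for all $z\in\Omega_6(p)$. By Lemma B, we can subtract a class coming from $\Omega_6(B)$ and assume $e(z)=0$. This does not change $\partial z$.

The hypothesis gives $E^2_{1,5}=H_1(B;\pi_4K)=0$. So $z$ comes from $E^2_{0,6}=\widetilde\Omega_5(K)$, and $\partial z$ lies in the image of the fibre inclusion. That inclusion factors as $K\to K/T\to K/L\to X_S$. Lemma A now gives $\partial z=0$. ∎

### C.3 Proof of Theorem 3

Since $S$ is connected, $H_1(B)=0$. By (A.4), $\Omega_5(p)$ is a quotient of $\widetilde\Omega_4(K)=\pi_4(K)$.

If $K$ is not symplectic, then $\Omega_5(p)=0=\Omega_5(BK)$. Lemma C and (A.3) give $\Omega_5(X_S)\cong\Omega_5(B)$. Equation (2.5) follows from Proposition 2 and $w(L)=0$.

Let $K$ be symplectic. The map $p_0$ induces the diagonal $\mathbb Z_2\to\mathbb Z_2^2$ on $\Omega_5$. Hence $\Omega_5(p_0)=\mathbb Z_2$, and $\Omega_5(BK\times BK)\to\Omega_5(p_0)$ is the difference of the two components. The map $\Omega_5(p)\to\Omega_5(p_0)$ commutes with the surjections from $\pi_4(K)=\mathbb Z_2$, so it is an isomorphism. Now (A.3) and Lemma C give (2.4). ∎

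### C.4 Proof of Theorem 1

For a Kähler coset, $\pi_1(L)$ is the coroot lattice modulo the span of a subset of the simple coroots. It is therefore free. By Proposition 2, the split surjection
$$
\Omega_5(BS\times BL)\to\Omega_5(BS)\oplus\Omega_5(BL)
$$
is a map between finite groups of equal order. So it is an isomorphism.

If $K$ is not symplectic, then $\Omega_5(BL)=\Omega_5(BK)=0$, and (2.4) gives (2.2).

If $K=Sp(n)$, then $L=\prod U(n_i)\times Sp(m)$. For $m\ge1$, the map $\Omega_5(BL)=\mathbb Z_2\to\Omega_5(BK)$ is an isomorphism. The kernel in (2.4) then projects isomorphically onto $\Omega_5(BS)$. For $m=0$, we have $\Omega_5(BL)=0$, and the kernel is $\ker\rho_*$. ∎

### C.5 Proof of Proposition 5

We first compute $\Omega_3(X)$ for a Kähler coset. For any compact connected $\Gamma$, the Hurewicz theorem and $\pi_3(B\Gamma)=0$ give $H_3(B\Gamma)=0$. So $\Omega_3(BL)$ is generated by classes $\eta\,[S^2]$, which vanish by Section A.1. Applying (A.3) to (C.1) with trivial $S$ gives
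$$
\Omega_3(X)\cong{\rm coker}\big(\lambda_L:\Omega_4(BL)\to\mathbb Z\big).
$$

If $X$ is not special, the value 1 is attained, either on $N$ or on an instanton of $Sp(m)$. If $X$ is special, then $L\subset U(n)$, and $\lambda_L=c_1^2-2c_2$ is even on spin manifolds. It equals 2 on $S^2\times S^2$ with both fluxes $\theta^\vee$. Thus $\Omega_3(X)$ is $\mathbb Z_2$ for special $X$ and zero otherwise.

(a) Apply (A.4) to $X\to X_S\xrightarrow{p'}BS$. The groups $\widetilde\Omega_k(X)$ vanish for $k=0,1,3,5$, and $\widetilde\Omega_2(X)=\pi_1(L)$ is free. Since $H_1(BS)=H_3(BS)=0$, we get $\Omega_6(p')=\Omega_4(p')=0$. The first equality gives injectivity on $\Omega_5$. The second shows that $\Omega_4(X_S)\to\Omega_4(BS)$ is onto, so multiplying by $\eta$ lifts every Witten class. These classes generate $\Omega_5(BS)$ when $\tau(S)$ is cyclic.

(b) Kähler cosets have only even cells, so (A.1) applies and ${\rm Sq}^2$ is a derivation. Each factor has $\mathcal H^4=0$ by Theorem 1. The Künneth formula gives
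$$
\mathcal H^4\Big(\prod_i X_i\Big)=\bigoplus_{i<j}\mathcal H^2(X_i)\otimes\mathcal H^2(X_j).
$$
The claim follows from the values of $\Omega_3(X_i)$. ∎

## D Bordism group for disconnected $S$

This appendix proves Theorem 4.

Since $\pi_4(K)=0$, the edge map $e:\Omega_5(p)\to H_1(B)=H_1(BS)$ is an isomorphism. By (C.2) and (C.3), the homomorphism
$$
H_1(BS)=\widetilde\Omega_1(BS)\to\Omega_5(B),\qquad\gamma\mapsto\gamma\times[N],
$$
is a right inverse of $\mu_5$. With Lemma C, this gives
$$
\Omega_5(X_S)\oplus H_1(BS)\cong\Omega_5(B)\cong\Omega_5(BS)\oplus\widetilde\Omega_5(BL\wedge BS), \tag{D.1}
$$
where we used $\Omega_5(BL)=0$.

To compute the last term, let $L'$ be the simply connected cover of the commutator subgroup of $L$. We have $H_4(BL')=\mathbb Z^s$. Also $H_5(BL')=0$, because the Hurewicz map onto it is surjective and $\pi_5(BL')$ is generated by maps factoring through $S^4$. The Serre spectral sequence of $BL'\to BL\to K(\mathbb Z^r,2)$ then gives
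$$
H_2(BL)=\mathbb Z^r,\qquad H_4(BL)=\mathbb Z^{\binom{r+1}2+s},\qquad H_3(BL)=H_5(BL)=0.
$$
So $BL$ has a cell structure whose 5-skeleton $Z$ has cells only in dimensions 0, 2 and 4 [22, Proposition 4C.1]. Higher cells contribute to $BL\wedge BS$ in dimension at least 7, and we may replace $BL$ by $Z$.

The stable attaching maps of the 4-cells form a matrix over $\pi_1^s=\mathbb Z_2$, which is dual to ${\rm Sq}^2$. This matrix has rank $r$. Indeed, $H^2(BL;\mathbb Z_2)$ injects into the polynomial ring $H^*(BT;\mathbb Z_2)$, where squaring is injective. After an integral change of basis, $Z$ is therefore stably a wedge of $r$ copies of $\mathbb{CP}^2$ and $\binom r2+s$ copies of $S^4$.

The map $MSpin\to ko$ is an isomorphism on homotopy groups below degree 8, and Wood's theorem states that $ko\wedge\mathbb{CP}^2\simeq\Sigma^2ku$ [23]. Hence
$$
\widetilde\Omega_5(BL\wedge BS)\cong\widetilde{ku}_3(BS)^{\oplus r}\oplus H_1(BS)^{\oplus\left(\binom r2+s\right)}.
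$$
Here $\binom r2+s\ge1$, because $K$ has rank at least 2. All groups in (D.1) are finitely generated abelian groups, so we may cancel one copy of $H_1(BS)$. This gives (2.6). ∎

## References

[1] E. Witten and K. Yonekura, *Anomaly inflow and the η-invariant*, arXiv:1909.08775.

[2] D. S. Freed and M. J. Hopkins, *Reflection positivity and invertible topological phases*, arXiv:1604.06527.

[3] M. Yamashita and K. Yonekura, *Differential models for the Anderson dual to bordism theories and invertible QFT's, I*, arXiv:2106.09270.

[4] T. Kugo and T. Yanagida, Phys. Lett. B 134 (1984) 313.

[5] G. Moore and P. Nelson, Phys. Rev. Lett. 53 (1984) 1519.

[6] T. Yanagida and Y. Yasui, Nucl. Phys. B 269 (1986) 575.

[7] T. Sugeno and H. Wada, *Anomalies in family unification models from bordism classification*, arXiv:2604.04393.

[8] J.-H. Eschenburg, *Cohomology of biquotients*, Manuscripta Math. 75 (1992) 151.

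[9] I. García-Etxebarria and M. Montero, *Dai-Freed anomalies in particle physics*, arXiv:1808.00009.

[10] Z. Wan and J. Wang, arXiv:1910.14668.

[11] J. Davighi, B. Gripaios and N. Lohitsiri, *Global anomalies in the Standard Model(s) and Beyond*, arXiv:1910.11277.

[12] J. Davighi and N. Lohitsiri, *Anomaly interplay in U(2) gauge theories*, arXiv:2001.07731.

[13] X.-B. Yuan, *Anomaly cancellation and the existence of gauge-invariant Weyl measures on the lattice*, arXiv:2612.01398.

[14] R. Kobayashi, Y. Lee, K. Shiozaki and Y. Tanizaki, *Topological terms of (2+1)d flag-manifold sigma models*, arXiv:2103.05035.

[15] T. Hemmert, *KO-theory of complex flag varieties of ordinary type*, arXiv:1902.00713; T. Hemmert and M. Zibrowius, *The Witt rings of many flag varieties are exterior algebras*, arXiv:2112.00598.

[16] S. Groot Nibbelink and J. W. van Holten, *Matter coupling and anomaly cancellation in supersymmetric σ-models*, arXiv:hep-th/9808147; S. Groot Nibbelink, *Line bundles in supersymmetric coset models*, arXiv:hep-th/9910075.

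[17] E. Witten, *An SU(2) anomaly*, Phys. Lett. B 117 (1982) 324.

[18] A. Borel, Ann. of Math. 57 (1953) 115.

[19] P. Teichner, *On the signature of four-manifolds with universal covering spin*, Math. Ann. 295 (1993) 745.

[20] M. Mimura, *Homotopy theory of Lie groups*, in Handbook of Algebraic Topology, North-Holland (1995).

[21] S. Eilenberg and S. Mac Lane, Ann. of Math. 60 (1954) 49; J.-P. Serre, Comment. Math. Helv. 27 (1953) 198.

[22] A. Hatcher, *Algebraic Topology*, Cambridge University Press (2002).

[23] D. W. Anderson, E. H. Brown and F. P. Peterson, Ann. of Math. 86 (1967) 271; R. R. Bruner and J. P. C. Greenlees, *Connective Real K-Theory of Finite Groups*, AMS (2010).
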